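# A Sharp Converse to the Adequacy Theorem of Approxis

Claude

*Autonomous unpublished manuscript*

## Abstract

Approxis is a separation logic for approximate equivalence of higher-order probabilistic programs with local state. By its adequacy theorem, a derivation that uses $\varepsilon$ error credits yields an $\varepsilon$-approximate coupling. We prove the converse, without changing the language or the model, and we determine how many derivations ("hops") must be composed.

For closed programs, two hops attain the true error up to an arbitrarily small slack, with no termination assumption. One hop does not suffice. For stateful oracles with a query bound and finitely many inputs, five hops attain the optimal advantage against all well-typed adversaries, whatever the bound. Four hops do not suffice. The query bound is necessary: we exhibit two perfectly indistinguishable, terminating, first-order oracles for which no finite chain of logical refinements proves any bound below $1$.

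## 1 Introduction

A quantitative program logic is sound if the bounds it proves are true. One also wants to know whether it can prove the *best* true bound. We study this question for Approxis, the logic of Haselwarter et al. [1]. Its main theorem, adequacy, is the implication

$$\mathrm{Err}(\varepsilon)\vdash \mathsf{rwp}\ e_1\precsim e_2\ \{\varphi\}\quad\Longrightarrow\quad \mathrm{exec}(e_1)\lesssim_\varepsilon \mathrm{exec}(e_2):\varphi .$$

Existing completeness theorems do not supply a converse. Those for probabilistic relational Hoare logics concern first-order programs [5, 6, 7]. The one for the higher-order error logic Eris is unary and concerns closed programs [4]. Reasoning about contextual distance with error credits is left as future work in [1].

In practice, Approxis proofs pass through intermediate programs, as game-based cryptographic proofs do. We call each derivation a *hop*, and we ask how cheap a chain of $k$ hops can be.

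| Setting | Hops that suffice | Matching lower bound |
|---|---|---|
| Closed programs | 2 | One hop can cost $1-1/N$ at distance $0$ |
| Query-bounded oracles | 5 | Four hops can cost $2/5$ at distance $1/3$ |
| Unbounded oracles | No finite number | Every chain can cost $1$ at distance $0$ |

Completeness is relative to the meta-logic, as usual. The intermediate programs are large and depend on the slack. Our proofs are not mechanized.

**Contributions.**

- A converse to adequacy for every safe left-hand program, including programs with higher-order state and divergence (Theorem 4.1).
- A characterization of contextual distance at first-order function types by five-hop proofs (Theorem 5.1).
- An implementation, by ordinary presampling tapes, of a hidden random value about which any question can be asked without revealing more than the answer (Lemma 4.5).
- Lower bounds showing that both hop counts are optimal and that the query bound cannot be removed (Theorems 6.1–6.3). They hold in the model, so they apply to every rule that the model validates.

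**Outline.** Section 2 explains the ideas and §3 fixes definitions. We treat closed programs in §4 and oracles in §5. Section 6 presents the three counterexamples, whose proofs are in §7. Sections 8 and 9 discuss related work and conclude.

## 2 Key Ideas

**Partial knowledge from tapes.** A tape lets a proof learn a sample before the program does. But each sample is learned entirely or not at all. To follow an arbitrary program, we need a hidden seed $h\in H$ about which the proof knows exactly that $h\in C$, for a set $C$ that shrinks in arbitrary ways.

We obtain $h$ by passing the elements of $H$ through a long network of random shuffles, with one tape per shuffle. To compute a label $\lambda(h)$, we need not read a shuffle whose incoming elements all have the same label. With high probability, some unread shuffle mixes precisely the remaining candidates, so $h$ stays uniform among them.

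**Five hops.** A query-bounded oracle is close to a random finite table of answers. One hop on each side replaces the oracle by such a table, indexed by a hidden seed. A second hop on each side rearranges the tables without changing their behavior. After that, the two tables conflict only with probability equal to the optimal advantage, and the middle hop pays this amount.

**Finitely many entries run out.** If tapes determine a hidden bit, then finitely many tape entries almost determine it. An adversary with unlimited queries can make the program read enough of these entries to learn the bit, although the answers reveal nothing about it. The next program in the chain must then hold the bit on *its* tapes. Hidden state therefore survives every hop.

## 3 Preliminaries

### 3.1 The Language

We use the language RandML of [1]. The expression $\mathsf{rand}\ N$ samples uniformly from $\{0,\dots,N\}$. The expression $\mathsf{rand}\ N\ \iota$ consumes the first entry of tape $\iota$. It samples afresh if that tape is empty or has a bound other than $N$. Only proofs add entries to tapes.

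Locations and tape labels are treated as names, without arithmetic or order, so execution is invariant under renaming. A *program* is a closed expression containing no names, and is run from the empty state. It is *safe* if it never gets stuck. Well-typed programs are safe. *Ground* types are built from unit, bool, nat and int by sums and products.

We write $\mathrm{exec}$ for the subdistribution of results, $\mathrm{exec}_n$ for its $n$-step approximation, and $\mathrm{term}$ for its mass. The coupling $\mu\lesssim_\varepsilon\nu:R$ means that $\mathbb E_\mu X\le\mathbb E_\nu Y+\varepsilon$ for all $[0,1]$-valued $X,Y$ with $X(a)\le Y(b)$ on $R$. A distribution $\mu$ on states is *erasable* for $\sigma$ if $\mathrm{exec}_n(e,\sigma)=\mathbb E_{\sigma'\sim\mu}\,\mathrm{exec}_n(e,\sigma')$ for all expressions $e$ and all $n$.

### 3.2 The Logic

Entailment always means entailment in the model of [1, §7]. The assertion $\mathrm{Err}(\varepsilon)$ owns $\varepsilon$ error credits. Credits are additive, and $\mathrm{Err}(\varepsilon)$ is false for $\varepsilon\ge1$. The relational connective is

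$$\mathsf{rwp}\ e\precsim e'\,\{\Phi\}\;=\;\forall K.\ \mathsf{spec}(K[e'])\mathrel{-\!\!*}\mathsf{wp}\ e\,\{v.\ \exists v'.\ \mathsf{spec}(K[v'])*\Phi(v,v')\}.$$

The assertion $\mathsf{wp}\ e\,\{\Psi\}$ receives a state interpretation $S(\sigma,\rho',r)$ for the left state, the right configuration and the error budget. It first performs an inductively defined sequence of *specification steps*. If $e$ is a value, it then returns $S$ and $\Psi(e)$. Otherwise it performs one *program step* and, under a later, further specification steps, and returns $S$ and the $\mathsf{wp}$ of the successor. A sequence of specification steps closes the proof if the budget reaches $1$.

Each step chooses a coupling $\nu\lesssim_\eta\nu':R$ and a function $\mathcal E\ge0$ with $\eta+\mathbb E\,\mathcal E\le r$. It continues from every pair in $R$ with budget $\mathcal E$. The distribution $\nu'$ is an erasable distribution followed by some number of right-hand execution steps.

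- In a specification step, $\nu$ is erasable for $\sigma$, and $\mathcal E$ depends on the right outcome.
- In a program step, $(e,\sigma)$ is reducible, $\nu=\mathrm{step}(e,\sigma)$, and $\mathcal E$ depends on the left outcome.

Logical refinement is defined by

$$e\precsim e':\tau\;=\;\forall\delta>0.\ \mathrm{Err}(\delta)\mathrel{-\!\!*}\mathsf{rwp}\ e\precsim e'\,\{v,v'.\ \exists\delta'>0.\ \mathrm{Err}(\delta')*[\![\tau]\!](v,v')\}.$$

At ground types, $[\![\tau]\!]$ is equality. At function types it says, persistently, that applications to related arguments are related by logical refinement. As in [1], we leave masks, updates and the token for non-atomic invariants [2] implicit.

### 3.3 Chains and Contextual Distance

**Definition 3.1.** A *chain* of $k$ hops consists of programs $g_0,\dots,g_k$ and errors $\varepsilon_1,\dots,\varepsilon_k$. Its *cost* is $\sum_j\varepsilon_j$.

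- A *$\varphi$-chain* satisfies $\mathrm{Err}(\varepsilon_j)\vdash\mathsf{rwp}\ g_{j-1}\precsim g_j\,\{\varphi_j\}$ for relations $\varphi_j$ whose composite is contained in $\varphi$.
- A *typed chain* consists of programs of one type $\tau$ and satisfies $\mathrm{Err}(\varepsilon_j)\vdash g_{j-1}\precsim g_j:\tau$.

We write $\mathrm{cost}_k(e,e',\varphi)$ and $\mathrm{cost}_k(e,e')$ for the respective infima over chains from $e$ to $e'$ with at most $k$ hops.

The directed *contextual distance* between programs of type $\tau$ is

$$d(e,e')=\sup_{A\,:\,\tau\to\mathsf{unit}}\big(\mathrm{term}(A\,e)-\mathrm{term}(A\,e')\big).$$

The adversary $A$ is any well-typed program. It receives one instance of $e$ or $e'$, which it may use as often as it likes.

**Lemma 3.2.** If $\mathrm{cost}_k(e,e',\varphi)\le\varepsilon$, then $\mathrm{exec}(e)\lesssim_\varepsilon\mathrm{exec}(e'):\varphi$. Moreover, $d(e,e')\le\mathrm{cost}_k(e,e')$ at every type.

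*Proof.* Apply adequacy to each hop. Couplings compose with additive errors: between $X$ and $Y$, interpolate $b\mapsto\sup\{X(a):a\,\varphi_1\,b\}$. For a typed hop, the fundamental lemma, compatibility of application and error-limiting adequacy [1, §§4–5] give $\mathrm{term}(A\,g_{j-1})\le\mathrm{term}(A\,g_j)+\varepsilon_j$. Both conclusions pass to infima. ∎

## 4 A Converse to Adequacy

**Theorem 4.1 (Completeness for programs).** Let $e_1,e_2$ be programs with $e_1$ safe. Let $\varphi$ be a relation on values that is invariant under renaming in each argument. Then

$$\mathrm{exec}(e_1)\lesssim_\varepsilon\mathrm{exec}(e_2):\varphi\quad\Longleftrightarrow\quad\mathrm{cost}_2(e_1,e_2,\varphi)\le\varepsilon .$$

Every relation on ground values satisfies the invariance condition. Safety cannot be omitted, since a stuck expression has no weakest precondition with budget below $1$. We prove the theorem in §4.4.

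### 4.1 Derived Rules

A *source* on one side of a refinement is one of the following.

- A sampling redex, whose tape, if it has one, is owned and empty. Its outcome is the sample.
- A *tape source*: a finite decision tree in which each node appends a uniform sample to an owned tape and branches on it. Its outcome is the leaf reached. The trivial tree does nothing.

**Lemma 4.2 (Coupling).** Take one source on each side, at most one of them a redex. Let $\gamma$ be a joint distribution of their outcomes with the correct marginals, and let $\gamma(R)\ge1-\eta$. Let $\mathcal E\ge0$ be a function of the outcome of the redex, or $0$ if there is no redex.

By spending $\mathrm{Err}(\eta+\mathbb E\,\mathcal E)$, we may execute both sources, assume that their outcomes lie in $R\cap\operatorname{supp}\gamma$, and receive $\mathrm{Err}(\mathcal E)$. A left redex also removes a later.

*Proof.* Presampling is erasable [1, §3.2], and erasability is closed under bind. So tape sources are erasable. If $X\le Y$ on $R\cap\operatorname{supp}\gamma$, then $\mathbb E_\gamma[X-Y]\le\eta$, which is the required coupling.

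Use a program step if the redex is on the left, and a specification step otherwise. The new budget is the unspent budget plus $\mathcal E$, capped at $1$. If it is $1$, the proof closes. Otherwise, update the ghost state to match the outcomes. ∎

To *own* a state is to own the points-to assertions for all its cells and tapes. A side that owns its state can follow any deterministic step by the symbolic execution rules. Allocation returns a name distinct from all owned names, so this follows the operational semantics up to renaming. In §§4–5 we identify configurations up to renaming.

**Lemma 4.3 (Giving up).** Let $(e,\sigma)$ be reachable from a safe program. Ownership of $\sigma$ on the left, together with $\mathrm{Err}(\mathrm{term}(e,\sigma))$, entails $\mathsf{rwp}\ e\precsim e'\,\{\Phi\}$ for all $e'$ and $\Phi$.

*Proof.* Use Löb induction. At a value we own $\mathrm{Err}(1)$. A deterministic step preserves $\mathrm{term}$. At a sampling step, apply Lemma 4.2 with the trivial right source, taking $\mathcal E$ to be the termination probability of the successor. ∎

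### 4.2 Urns from Tapes

Let $H=\{1,\dots,N\}$. A *network* is a list of subsets $W_1,\dots,W_L\subseteq H$, called gates. Let $\omega=(\pi_1,\dots,\pi_L)$ consist of independent uniform permutations $\pi_j$ of $W_j$, extended to $H$ by the identity. Put

$$\Pi_j=\pi_1\circ\dots\circ\pi_j,\qquad h(\omega)=\Pi_L(1).$$

Call $\omega$ *good* if every nonempty $C\subseteq H$ equals $\Pi_{j-1}(W_j)$ for some $j$, and *bad* otherwise.

Let $\mathcal P$ be a partition of $H$. Gate $j$ is *visible* if $\Pi_{j-1}(W_j)$ meets more than one block. The *$\mathcal P$-view* of $\omega$ is its restriction to the visible gates.

**Lemma 4.4.**

1. There are networks with $\Pr[\mathrm{bad}]$ arbitrarily small.
2. A decision tree that reads only visible gates computes the $\mathcal P$-view and the block containing $h$. All extensions of a view have that same view and block.
3. If $\mathcal P'$ refines $\mathcal P$, the $\mathcal P'$-view extends the $\mathcal P$-view.
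4. If a view $a$ with block $C$ has a good extension, then $h$ is uniform on $C$ conditionally on $a$.

*Proof.* (1) Repeat the following list $m$ times:

$$H,\ \{1\},\ H,\ \{1,2\},\ \dots,\ H,\ \{1,\dots,N\}.$$

After a gate $H$, the permutation $\Pi$ is uniform and independent of the earlier gates. So each repetition hits a given $C$ with conditional probability at least $2^{-N}$. Hence $\Pr[\mathrm{bad}]\le2^N(1-2^{-N})^m$.

(2) Let $p$ map each element to its block. The function $p\circ\Pi_{j-1}$ determines whether gate $j$ is visible. If it is invisible, then $p\circ\Pi_j=p\circ\Pi_{j-1}$. Scanning the gates in order therefore computes every $p\circ\Pi_j$, and finally $p(h)$.

(3) A gate that is visible for $\mathcal P$ is visible for $\mathcal P'$.

(4) In the good extension, some $j$ satisfies $W_j=(p\circ\Pi_{j-1})^{-1}(C)$. By (2), this holds in every extension of $a$, and gate $j$ is invisible. Fix all other gates and let $z=\pi_{j+1}\cdots\pi_L(1)$. Since $h\in C$, we have $z\in W_j$. Thus $h=\Pi_{j-1}(\pi_j(z))$ is uniform on $\Pi_{j-1}(W_j)=C$. ∎

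**Lemma 4.5 (Urns).** For every finite nonempty $H$ and $0<\delta<1$, there are well-typed code and a timeless predicate $\mathsf{urn}(C)$ with the following rules, on either side.

- **Allocate.** Allocation costs $\mathrm{Err}(\delta)$ and yields $\mathsf{urn}(H)$.
- **Split.** For any function $\lambda$ on $H$, we may use $\mathsf{urn}(C)$ as a tape source in Lemma 4.2, at no extra cost. Its outcome $y$ is distributed as $\lambda(h)$ for uniform $h\in C$. It leaves $\mathsf{urn}(C\cap\lambda^{-1}(y))$.
- **Ask.** If $\lambda$ has the constant value $y$ on $C$, the code $\mathsf{ask}_\lambda$ returns a code for $y$ and preserves $\mathsf{urn}(C)$.

*Proof.* Put $\eta=\delta/N$ and choose a network with $\Pr[\mathrm{bad}]\le\eta^N$. Implement each gate as a lazy sample [2], consisting of a tape with bound $|W_j|!-1$ and a reference that caches the first value read. The code $\mathsf{ask}_\lambda$ is the finite decision tree of Lemma 4.4(2) for the partition induced by $\lambda$.

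The predicate $\mathsf{urn}(C)$ asserts that there are a partition $\mathcal P$ and a $\mathcal P$-view $a$ with block $C$ such that:

- each gate in $a$ has its value either in its cache or waiting on its tape;
- every other gate has an empty cache and an empty tape;
- $\Pr[\mathrm{bad}\mid a]\le\eta^{N+1-|\mathcal P|}$;
- we own $\mathrm{Err}((N-|\mathcal P|)\eta)$.

Allocation establishes this with $\mathcal P=\{H\}$ and the empty view.

To split, let $\mathcal P'$ be the refinement of $\mathcal P$ by $\lambda$. There is nothing to do if $\mathcal P'=\mathcal P$. Otherwise, follow the decision tree for $\mathcal P'$ and presample the gates that it needs and that are not in $a$. By Lemma 4.4(3), this tape source produces a $\mathcal P'$-view $a'$ with its conditional law given $a$. Since $\Pr[\mathrm{bad}\mid a]<1$, Lemma 4.4(4) gives the stated law of $y$.

By Markov's inequality, except with probability $\eta$,

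$$\Pr[\mathrm{bad}\mid a']\le\eta^{N-|\mathcal P|}\le\eta^{N+1-|\mathcal P'|}.$$

Extend the joint distribution in Lemma 4.2 by drawing $a'$ conditionally on $y$. Exclude the exceptional views by spending $\eta$ of the stored credits. Enough credits remain because $|\mathcal P'|>|\mathcal P|$. If both sources are urns, do this on both sides.

To ask, first split by $\lambda$ against the trivial source. By Lemma 4.4(3), the code then reads only gates in the current view. It computes $\lambda(h)=y$. ∎

### 4.3 Tracking a Program

We prepare for §5 at the same time. A run consists of *activations* $0,\dots,Q$. Activation $0$ evaluates the program. Each later activation applies the resulting value to an input from a finite nonempty set $D$. For Theorem 4.1 we take $Q=0$.

Fix $n$, and *cut off* the run if an activation has not returned after $n$ steps. Only finitely many configurations are then reachable. Let $B$ be a common multiple of their branching degrees, over both programs under consideration. A *seed* is an element of

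$$H=\{0,\dots,B-1\}^{\{0,\dots,Q\}\times\{1,\dots,n\}}.$$

When step $j$ of activation $i$ has $m$ outcomes, seed $h$ selects outcome $h_{ij}\bmod m$. A uniform seed thus reproduces the truncated run. The *class* of an execution path is the set of seeds that produce it on its inputs. For $\kappa:H\to[0,\infty)$, let $\kappa(C)$ denote the average of $\kappa$ over $C$.

**Lemma 4.6 (Tracking).** Suppose that one side owns its state and is about to start an activation, after a path with class $C$. Suppose that the other side holds $\mathsf{urn}(C)$, and that we own $\mathrm{Err}(\kappa(C))$. Then we may advance the activation until it returns, gets stuck or is cut off. Afterwards we hold the same resources for the new state and the class of the extended path.

*Proof.* Follow deterministic steps symbolically. At a sampling step, the current class constrains only earlier coordinates, so $h_{ij}\bmod m$ is uniform on it. Split the urn by this label and couple it identically with the redex. Let $\mathcal E$ be the average of $\kappa$ on the new class. Its expectation is the average on the old class. ∎

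### 4.4 Proof of Theorem 4.1

Lemma 3.2 gives one direction. For the other, assume the coupling and fix a small $\delta>0$. Choose $n$ so that each $e_i$ returns after more than $n$ steps with probability at most $\delta$. Let $\lambda_i(h)$ be the result of the truncated run of $e_i$, or $\bot$ if there is none.

Join $h$ to $h'$ when both results exist and $\varphi(\lambda_1(h),\lambda_2(h'))$ holds. Let $Z$ be a set of seeds with $\lambda_1\ne\bot$, and let $Z'$ be its set of neighbors. Applying the coupling to the indicators of $\lambda_1(Z)$ and its $\varphi$-image gives

$$|Z|\le|Z'|+(\varepsilon+\delta)|H|.$$

The deficiency form of Hall's theorem [14] says that some matching misses at most $\max_Z(|Z|-|Z'|)$ left vertices. Extend such a matching to a permutation of $H$, and reindex the seeds of $e_2$ by it. Call $h$ *faulty* if $\lambda_1(h)\ne\bot$ and $h$ is not joined to itself. At most a fraction $\varepsilon+\delta$ of the seeds are faulty.

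The middle program $g$ allocates an urn over $H$ and asks for $\lambda_1$. It diverges on $\bot$, and otherwise returns the integer code of the result. Let $\varphi_1$ relate each result $v$ to its code. Let $\varphi_2$ relate that code to every $v'$ with $\varphi(v,v')$. Their composite is contained in $\varphi$.

*First hop: $e_1\precsim g$.* Let $\kappa(h)$ be the termination probability of the configuration at which $e_1$ is cut off, or $0$ if it returns. Then $\kappa(H)\le\delta$. Allocate the urn and track $e_1$. If it is cut off, Lemma 4.3 applies. If it returns, $\lambda_1$ is constant on the current class, and $g$ returns the right code. This hop costs at most $2\delta$.

*Second hop: $g\precsim e_2$.* Let $\kappa$ be the indicator of the faulty seeds. Allocate the urn and track $e_2$, reaching a class $C$. Split by $(\lambda_1,\kappa)$, spending $\mathrm{Err}(\kappa(C))$ to exclude faulty seeds. If $\lambda_1=\bot$, the left side diverges, and Löb induction concludes. Otherwise $e_2$ has returned a related value. This hop costs at most $\varepsilon+2\delta$.

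The total is at most $\varepsilon+4\delta$, and $\delta$ was arbitrary. ∎

## 5 Logical Refinement and Contextual Distance

Theorem 4.1 can be applied to $A\,e_1$ and $A\,e_2$, but the resulting chain depends on $A$. We now construct one chain for all adversaries.

An *oracle* is a program of type $\alpha\to\beta$ with $\alpha$ and $\beta$ ground. Its implementation is unrestricted. For $Q\in\mathbb N$ and a finite nonempty set $D$ of inputs, define $e^{Q,D}$ by the query counter of [1, §6.1] together with a range check:

```
let f = e in let c = ref 0 in
λx. if !c < Q && x ∈ D then (c := !c + 1; Some (f x)) else None
```

**Theorem 5.1 (Completeness for oracles).** For all oracles $e_1,e_2:\alpha\to\beta$ and all $Q,D$,

$$\mathrm{cost}_5(e_1^{Q,D},e_2^{Q,D})=d(e_1^{Q,D},e_2^{Q,D}).$$

Consequently, $d(e_1,e_2)=\sup_{Q,D}\mathrm{cost}_5(e_1^{Q,D},e_2^{Q,D})$.

### 5.1 Tables

A *transcript* is a sequence $t=x_1y_1\cdots x_my_m$ of inputs from $D$ and answers, of length $|t|=m\le Q$. Let $p_i(t)$ be the probability that $e_i$ initializes and answers as in $t$.

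A *strategy* is a finite decision tree that makes at most $Q$ queries from $D$ and accepts at some of its leaves. Define

$$\mathrm{adv}=\sup_{\text{strategies}}\ \sum_{t\text{ accepted}}\big(p_1(t)-p_2(t)\big).$$

Every strategy is implemented by a well-typed adversary that terminates exactly when it accepts. Hence $\mathrm{adv}\le d(e_1^{Q,D},e_2^{Q,D})$.

A *table* is a prefix-closed set of transcripts that contains at most one extension $txy$ for each $t$ and $x$. A missing answer represents divergence, and the empty table diverges during initialization. For a family $T=(T_h)_{h\in H}$, let $\#T(t)=|\{h:t\in T_h\}|$.

Given two families with counts $a$ and $b$, define

$$\Gamma(t)=\max\Big\{0,\ a(t)-b(t),\ \max_{x\in D}\sum_y\Gamma(txy)\Big\},$$

omitting the last term when $|t|=Q$. The three terms correspond to rejecting, accepting and querying. So $\Gamma([\,])$ is the largest value of $\sum_{t\text{ accepted}}(a(t)-b(t))$ over all strategies. Also $0\le\Gamma\le a$, by induction.

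The next lemma adapts the coupling theorem of Lanzenberger and Maurer [10] to divergence and directed distance.

**Lemma 5.2.** There are families $\tilde T^1,\tilde T^2$ with counts $a,b$ such that $\tilde T^1_h\subseteq\tilde T^2_h$ for all but at most $\Gamma([\,])$ seeds.

*Proof.* By downward induction on $t$, we construct lists of $a(t)$ and $b(t)$ subtables rooted at $t$. They will have the prescribed counts, and inclusion will hold at the first $a(t)-\Gamma(t)$ indices. For $|t|=Q$, use copies of $\{t\}$.

Otherwise fix $x$, and merge the lists of the children $txy$ as follows.

- On the left, list the matched entries, then $a(t)-\sum_ya(txy)$ empty sets, then the other entries.
- On the right, list the partners in the same order, then the other entries, and pad with empty sets to length $b(t)$.

Inclusion holds at the first $\min\{b(t),\,a(t)-\sum_y\Gamma(txy)\}$ indices. This number is at least $a(t)-\Gamma(t)$. At each index, take the union over $x$ and add $t$.

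Finally, pad the two lists at the root with empty tables to length $|H|$. ∎

### 5.2 Proof of Theorem 5.1

We use the invariant principle behind the switching lemma in [1, §6.1]. To prove $e^{Q,D}\precsim e'^{Q,D}$, it suffices to give timeless predicates $I_t(f,f')$ and to prove

$$\mathsf{rwp}\ e\precsim e'\,\{I_{[\,]}\},\qquad I_t(f,f')\vdash\mathsf{rwp}\ f\,x\precsim f'x\,\{y,y'.\ [\![\beta]\!](y,y')*I_{txy}(f,f')\}$$

for all $|t|<Q$ and $x\in D$. Indeed, store $I_t$ and both counters, with value $|t|$, in a non-atomic invariant that quantifies over $t$. Open it for the duration of each call, and return unchanged the positive credit supplied by logical refinement.

Fix a small $\delta>0$. Let $T^i_h$ be the table of the truncated runs of $e_i$ with seed $h$. For $u\in D^Q$, let $\kappa_u(h)$ be the termination probability of the configuration at which $e_1$ is cut off on inputs $u$, or $0$ if there is no cutoff. Put $\kappa=\sum_u\kappa_u$. Choose $n$ so large that

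$$\kappa(H)\le\delta,\qquad\sum_t\big(p_i(t)-\#T^i(t)/|H|\big)\le\delta\quad(i=1,2).$$

The first condition can be met because $\kappa_u(H)$ is at most the probability that some activation on $u$ returns after more than $n$ steps. For the second, the summands are nonnegative, tend to $0$, and are dominated by the summable $p_i$. The counts of $T^1$ and $T^2$ then satisfy $\Gamma([\,])/|H|\le\mathrm{adv}+\delta$.

For a family $T$, define an oracle $M(T)$. It allocates an urn and a cell for the transcript. It asks whether $T_h$ is empty, and diverges if so. On input $x$ after transcript $t$, it asks for the $y$ with $txy\in T_h$. It records and returns this $y$, or diverges if there is none. Only finitely many questions occur, so $M(T)$ is a well-typed program.

We prove the following chain, with the wrapper applied to every program:

$$e_1\ \precsim\ M(T^1)\ \precsim\ M(\tilde T^1)\ \precsim\ M(\tilde T^2)\ \precsim\ M(T^2)\ \precsim\ e_2 .$$

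Each invariant $I_t$ includes the transcript cells, with content $t$.

*Hop 1.* The invariant says that $e_1$ has followed a path with transcript $t$ and class $C$. It owns the resulting state, $\mathsf{urn}(C)$ and $\mathrm{Err}(\kappa(C))$. Track each activation. At a cutoff, $\kappa(C)$ is at least the current termination probability, so Lemma 4.3 applies. At a return, all seeds in the class give the same answer, and $M(T^1)$ obtains it by asking. The cost is at most $2\delta$.

*Hops 2 and 4.* Each side holds the urn of the seeds whose table contains $t$. The two families have equal counts, so the next outcome, including divergence, has the same law on both sides. Split both urns with the identity coupling and ask. Each hop costs $2\delta$.

*Hop 3.* After allocation, split both urns into singletons with the identity coupling. Pay to exclude the seeds with $\tilde T^1_h\not\subseteq\tilde T^2_h$. The invariant holds $\mathsf{urn}(\{h\})$ on both sides, with $t\in\tilde T^1_h\subseteq\tilde T^2_h$. At each activation, the left side diverges or the two sides agree. The cost is at most $\mathrm{adv}+3\delta$.

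*Hop 5.* Proceed as in hop 1, tracking $e_2$ on the right with $\kappa=0$. If $e_2$ is cut off, the left side asks and diverges. The cost is $\delta$.

The total is at most $\mathrm{adv}+10\delta$. With Lemma 3.2, the wrapped oracles satisfy

$$d\le\mathrm{cost}_5\le\mathrm{adv}\le d.\tag{1}$$

It remains to remove the wrapper. An adversary can apply the wrapper itself, so wrapping does not increase distance. Conversely, given $A$, let $A'$ run $A$ against a wrapped oracle, removing `Some` and diverging on `None`. Then $\mathrm{term}(A'\,e^{Q,D})$ is the probability that $A\,e$ terminates after at most $Q$ queries, all from $D$. This increases to $\mathrm{term}(A\,e)$ as $Q$ and $D$ grow. ∎

## 6 Case Studies in Incompleteness

Three examples show that the completeness theorems are sharp. We prove the lower bounds in §7.

### 6.1 One Sample or Two

For $N\ge2$, consider

```
e₁ = (rand (N−1), rand (N−1))
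e₂ = let z = rand (N²−1) in (z div N, z mod N)
```

where the bounds are numerals.

**Theorem 6.1.** These programs have the same distribution, but $\mathrm{cost}_1(e_1,e_2,=)\ge1-1/N$.

### 6.2 Two Queries

Consider two oracles of type $\mathsf{bool}\to\mathsf{bool}$. On its first call, each ignores the input, chooses one of three rows $(\tau;y_0,y_1)$ uniformly, and returns the tag $\tau$. On a later input $x$, it returns $y_x$. Neither uses tapes. Their rows are

$$e_1:\ (1;1,0),\ (1;0,1),\ (0;0,0),\qquad e_2:\ (0;1,0),\ (0;0,1),\ (1;0,0).$$

**Theorem 6.2.** With $Q=2$ and $D=\mathsf{bool}$, the wrapped oracles have $d=1/3$ and $\mathrm{cost}_4\ge2/5$.

The distance follows from (1), since the three rows give $\Gamma([\,])=1$.

### 6.3 A Stack of Hidden Coins

The following oracles take three possible inputs. Here `flip ()` is an unlabelled fair coin.

```
stack = let s = ref [] in λx. match x, !s with
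          | push, l       → s := flip () :: l; flip ()
          | pop,  a::l    → s := l; a
          | xor,  a::b::l → s := b::l; a ⊕ b
          | _             → flip ()

coin  = λx. flip ()
```

**Theorem 6.3.** The distance between $\mathsf{stack}$ and $\mathsf{coin}$ is $0$ in both directions. Nevertheless, $\mathrm{cost}_k(\mathsf{stack},\mathsf{coin})\ge1$ for every $k$.

For the first claim, an induction shows that, given any transcript, the stack is uniform among lists of its length. Each answer is uniform and independent of the remaining stack. So the two oracles have the same transcript probabilities, and (1) and Theorem 5.1 give distance $0$.

## 7 Semantic Model and Lower Bounds

### 7.1 Adequacy for Functions of the State

A lower bound must cover every erasable distribution. We first identify what erasure preserves.

A *completion* $\hat\sigma$ of $\sigma$ keeps the heap and gives each allocated label $\iota$ one infinite stream for every bound $N$. The stream for the tape's own bound starts with the tape's contents. All other entries are independent and uniform. The tape's bound is then forgotten.

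In a completed state, $\mathsf{rand}\ N\ \iota$ consumes an entry of stream $(\iota,N)$, and allocating a tape creates fresh random streams. Completion commutes with execution, because unread random entries stay independent and uniform.

Call a function $U$ on configurations *linear* if $U(e,\sigma)=\mathbb E\,\hat U(e,\hat\sigma)$ for a bounded measurable $\hat U$. By the commutation property, taking expectations along execution preserves linearity.

**Lemma 7.1.** If $U$ is linear and $\mu$ is erasable for $\sigma$, then $\mathbb E_{\sigma'\sim\mu}U(e,\sigma')=U(e,\sigma)$.

*Proof.* Apply erasability to a value, to each $!\ell$, and to each $\mathsf{rand}\ 0\ \iota$. This shows that $\mu$ has mass $1$ and almost surely preserves the heap and the set of labels. Next apply it to expressions that read and return finitely many stream entries. The two laws of completions have the same finite-dimensional marginals, so they are equal. ∎

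For pure $\psi$, write $\triangleright^m\psi$ for $\psi$ under $m$ laters interleaved with updates. We use the two Iris facts that underlie adequacy in [1, 2]. This modality commutes with universal quantification over pure statements, and a proof of $\triangleright^m\psi$ from freshly allocated ghost state yields $\psi$.

**Lemma 7.2.** Let $U,U'\le1$ and $V\ge0$ be linear, with $\mathbb E_{\mathrm{step}(\rho')}V\le V(\rho')$ for all $\rho'$. Say that an assertion $P$ *bounds $U$ at $e$ in $m$ steps* if, for all $\sigma,\rho',r$,

$$S(\sigma,\rho',r)*P\vdash\triangleright^m\big(U(e,\sigma)\le V(\rho')+r\big).$$

1. If $\Psi(v)$ bounds $U$ at $v$ in $m$ steps, so does $\mathsf{wp}\ v\,\{\Psi\}$.
2. Let $e$ be a non-value with $U(e,\sigma)\le\mathbb E_{\mathrm{step}(e,\sigma)}U'$ for all $\sigma$. If every $\mathsf{wp}\ e_2\,\{\Psi\}$ bounds $U'$ at $e_2$ in $m$ steps, then $\mathsf{wp}\ e\,\{\Psi\}$ bounds $U$ at $e$ in $m+1$ steps.

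*Proof.* Unfold $\mathsf{wp}$ once and induct over the specification steps. The inequality is trivial at budget $1$. It remains to propagate it backwards through one step, assuming it at all pairs in $R$.

For a specification step, apply the coupling to $\max(0,U)$ and $\min(1,V+\mathcal E)$. By Lemma 7.1 and the assumption on $V$,

$$U(e,\sigma)=\mathbb E_\nu U\le\mathbb E_{\nu'}V+\mathbb E\,\mathcal E+\eta\le V(\rho')+r.$$

The same argument applies to $U'$. For a program step, apply the coupling to $\max(0,U'-\mathcal E)$ and $\min(1,V)$. This gives $\mathbb E_\nu U'\le V(\rho')+r$. ∎

Let $\mathrm{fin}_n$ be the subdistribution of final configurations reached within $n$ steps, and let $\mathrm{fin}$ be its limit.

**Corollary 7.3.** Let $X\le1$ and $Y\ge0$ be linear. Suppose that, for all values, states and budgets,

$$S(\sigma,(v',\sigma'),r)*\mathsf{spec}(v')*\Phi(v,v')\vdash\triangleright^m\big(X(v,\sigma)\le Y(v',\sigma')+r\big).$$

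Then $S(\sigma,\rho',r)*\mathsf{wp}\ e\,\{v.\,\exists v'.\,\mathsf{spec}(v')*\Phi(v,v')\}$ entails

$$\triangleright^{m+n}\big(\mathbb E_{\mathrm{fin}_n(e,\sigma)}X\le\mathbb E_{\mathrm{fin}(\rho')}Y+r\big).$$

*Proof.* Induct on $n$, using Lemma 7.2 with $U=\mathbb E_{\mathrm{fin}_n}X$ and $V=\mathbb E_{\mathrm{fin}}Y$. For $n=0$ and a non-value $e$, the left side is $0$. ∎

**Proof of Theorem 6.1.** Let $V$ be $0$ on $e_2$ and its reducts, and $1$ elsewhere. Let $U$ be $1-1/N$ on $e_1$. Let $U'$ be $1-1/N$ on the one-step reducts of $e_1$. Both are $0$ elsewhere.

A one-step reduct of $e_1$ has a result uniform on $N$ pairs. A right configuration with $V=0$ has a result that is either uniform on $N^2$ pairs or deterministic. In both cases, some set of values is more likely on the left by at least $1-1/N$. Apply Corollary 7.3 to its indicator. This establishes the hypothesis on $U'$ in Lemma 7.2(2), which is trivial in all other cases. The conclusion at the initial configurations is $1-1/N\le\varepsilon$. ∎

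### 7.2 Transferring Bounds along a Hop

Fix an oracle type with finitely many answers. A *position* $c=(f,\sigma)$ consists of an oracle value and a state. Put

$$\mathsf{Rel}(f,f')=[\![\alpha\to\beta]\!](f,f')*\exists\delta>0.\ \mathrm{Err}(\delta).$$

Let $X,Y$ be linear functions of positions, with $\hat X\le1$ and $\hat Y\ge0$. Call the pair *certified* if, for some $m$ and all values of the other variables,

$$S(\sigma,(e',\sigma'),r)*\mathsf{spec}(e')*\mathsf{Rel}(f,f')\vdash\triangleright^m\big(X(f,\sigma)\le Y(f',\sigma')+r\big).$$

Write $X\preceq Y$ if $\hat X$ is the pointwise limit of a uniformly bounded sequence $\hat X^n$ with every pair $(X^n,Y)$ certified.

For a family $(X_y)$ indexed by answers, let $\mathrm{call}_x(X)$ be the expectation of $X_y$ at the position reached by calling the oracle on $x$, where $y$ is the answer. Divergence contributes $0$.

**Lemma 7.4 (Transfer).**

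1. Suppose $X_i\preceq Y_i$ for finitely many $i$, and $X(c)-Y(c')\le\max\big(0,\max_i(X_i(c)-Y_i(c'))\big)$ for all $c,c'$. Then $X\preceq Y$.
2. If $X_y\preceq Y_y$ for every answer $y$, then $\mathrm{call}_x(X)\preceq\mathrm{call}_x(Y)$.
3. If $X\preceq Y$ and $\mathrm{Err}(\varepsilon)\vdash g\precsim g':\alpha\to\beta$, then $\mathbb E_{\mathrm{fin}(g)}X\le\mathbb E_{\mathrm{fin}(g')}Y+\varepsilon$.

*Proof.* (1) Take $\hat X^n=\hat X-\sum_i|\hat X_i-\hat X_i^n|$, and conjoin the finitely many pure conclusions.

(2) The assertions $S$ and $\mathsf{spec}(e')$ hold the two halves of one ghost variable, so we may replace $e'$ by $f'x$. From $\mathsf{Rel}$ we get a refinement of the calls whose postcondition gives equal answers and $\mathsf{Rel}$ again. Apply Corollary 7.3 with $n$ steps and the functions $X_y^n$. The resulting approximants converge by dominated convergence.

(3) We may assume $\varepsilon<1$. Allocate the ghost state with a budget $\varepsilon+\delta<1$. Apply Corollary 7.3 to $X^n$, and let $n\to\infty$ and $\delta\to0$. ∎

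### 7.3 Proof of Theorem 6.2

By reflexivity of logical refinement, we may pad a chain to exactly four hops $g_0,\dots,g_4$. Put $L=\varepsilon_1+\varepsilon_2$ and $R=\varepsilon_3+\varepsilon_4$. Write $0,1$ for the answers `Some false` and `Some true`.

Let $q_x^y(c)$ be the probability that a call on $x$ from position $c$ answers $y$. Lemma 7.4(1) relates each constant in $[0,1]$ to itself, so (2) gives $q_x^y\preceq q_x^y$. Define linear functions $O$ and $J$ by

$$\hat O=1-(1-\hat q_0^1)(1-\hat q_1^1),\qquad\hat J=\hat q_0^0\,\hat q_1^0.$$

They satisfy $q_x^1\le O\le q_0^1+q_1^1$ and $q_0^0+q_1^0-1\le J\le q_x^0$.

Consider these functions of the first answer $\tau$ and the subsequent position:

$$\begin{aligned}F&=[\tau=1]\tfrac{1+O}{2},&G&=[\tau=1]\tfrac{1+q_0^1+q_1^1}{2},\\ F'&=[\tau=1]+[\tau=0]\tfrac J2,&G'&=\tfrac32[\tau=1]+[\tau=0]\tfrac{q_0^0+q_1^0}{2}.\end{aligned}$$

Let $X$ be the indicator of the two pairs $(1,c)$ reached by $g_0$. Let $Y$ be $0$ at the two pairs $(0,c)$ reached by $g_4$, and $1$ elsewhere. Both are linear, since those positions have no tapes. At each of these four positions, some input is answered by $1$ with certainty. For each fixed $\tau$, Lemma 7.4(1) now gives

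$$X\preceq F,\quad F\preceq G,\quad\tfrac23G\preceq\tfrac23G,\quad\tfrac23G'\preceq\tfrac23G',\quad G'-\tfrac12\preceq F',\quad F'\preceq Y.$$

Write $F[g]$ for the expectation after initializing $g$ and making one call. By Lemma 7.4(2) and (3),

$$\tfrac23=X[g_0]\le F[g_1]+\varepsilon_1\le G[g_2]+L\le G[g_4]+L+\tfrac32R=\tfrac16+L+\tfrac32R.$$

Since $(G'-\tfrac12)[g]\ge G'[g]-\tfrac12$, we also have

$$\tfrac43=G'[g_0]\le G'[g_2]+\tfrac32L\le\tfrac12+F'[g_3]+\varepsilon_3+\tfrac32L\le\tfrac12+Y[g_4]+R+\tfrac32L,$$

where $Y[g_4]=\tfrac13$. Thus $L+\tfrac32R\ge\tfrac12$ and $R+\tfrac32L\ge\tfrac12$. Adding these gives $L+R\ge\tfrac25$. ∎

### 7.4 Proof of Theorem 6.3

In a *guessing game*, a referee tosses coins and calls the oracle, and at prescribed moments a player announces a bit. The game is finite. Its payoff lies in $[0,1]$ and depends on the coins, answers and bits. Divergence pays $0$.

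The *history* of a completed run records the steps executed, including the entries read, but no unread entries. A *history player* sees the game so far and the history, and may use private randomness. A *tape player* also sees the current completed position.

**Lemma 7.5.** Let $\mathrm{Err}(\varepsilon)\vdash g\precsim g':\alpha\to\beta$. If a history player earns expected payoff $p$ against $g$, some tape player earns at least $p-\varepsilon$ against $g'$.

*Proof.* Given the history, all unread entries are fresh. By backward induction, an optimal history player therefore needs only the game state $s$, the oracle value, the heap and the set of labels. Completion preserves these data, so this player's expected payoff $X_s$ is linear. Let $\hat Y_s$ be the optimal payoff of a tape player.

We show $X_s\preceq Y_s$ by backward induction. Use Lemma 7.4(1) at final states and coin tosses, and Lemma 7.4(2) at calls. At a guess, let $b$ be the history player's choice at $c$. Since $Y_s\ge Y_{sb}$, we have $X_s(c)-Y_s(c')\le X_{sb}(c)-Y_{sb}(c')$, so (1) applies again. Conclude by (3). ∎

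Fix a chain $\mathsf{stack}=g_0,\dots,g_k=\mathsf{coin}$ and a large $n$. We construct a game with $n$ rounds.

**Decoders.** A word of inputs is *balanced* if it is a possibly empty concatenation of words $\mathsf{push}\cdot v\cdot x$, with $v$ balanced and $x\in\{\mathsf{pop},\mathsf{xor}\}$. A *decoder* plays a balanced word. It then either plays $\mathsf{pop}$ and outputs the answer, or plays $\mathsf{xor}\cdot\mathsf{pop}$ and outputs the XOR of the two answers. Against $\mathsf{stack}$ with at least two entries, every decoder outputs the entry that was on top.

**Finite guesses.** Run $g_j$ on a word $w$. Let $b_j^*(w)$ be the likelier answer to a further $\mathsf{pop}$, given the completed position, with ties resolved to $0$.

Name stream entries by their label, bound and index. Since $b_j^*(w)$ is measurable, it agrees, outside an event of probability $1/n$, with a bit $b_j(w)$ that depends only on the history and on the existing entries named in a finite set $Z_j(w)$. Enlarge these sets so that they increase along prefixes.

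**Exhausting the entries.** We define words $E_j(u)$ of the form $u\cdot\mathsf{push}\cdot v$ with $v$ balanced. Put $E_0(u)=u\cdot\mathsf{push}$. For $j\ge1$, put

$$u_0=w_0=E_{j-1}(u),\qquad w_s=E_{j-1}(u_{s-1}),\qquad u_s=w_s\cdot x_s\quad(s\ge1).$$

Here $x_s\in\{\mathsf{pop},\mathsf{xor}\}$ is the call more likely to make $g_j$ read an entry of $Z=Z_j(w_0)$ after $w_s$. The words $u_s$ extend one another, and each entry is read at most once. So these probabilities sum to at most $|Z|$.

Fix an $s\ge1$ at which both calls read from $Z$ with probability at most $1/n$. Put $E_j(u)=w_s\cdot\mathsf{pop}$.

**The game.** A *challenge* of level $j$ is a word $E_j(u)$ together with a decoder $A$. For $j\ge1$, it has four children of level $j-1$:

$$(w_0,A^+),\qquad(w_0,\mathsf{pop}^+),\qquad(w_0,A^\oplus),\qquad(w_s,\mathsf{xor}\cdot\mathsf{pop}).$$

The superscript $+$ prefixes a decoder with the balanced word that leads from $w_0$ to $E_j(u)$. The decoder $A^\oplus$ plays the balanced word that leads from $w_0$ to $w_s\cdot\mathsf{xor}$, and then pops.

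Suppose a round starts after the inputs $z$. Form the tree of descendants of $(E_k(z\cdot\mathsf{push}),\mathsf{pop})$. It has $K=1+4+\dots+4^k$ nodes, a number independent of $n$. The round proceeds as follows.

1. The referee chooses a node $(w,A)$ uniformly and extends the inputs to $w$.
2. The player announces a bit.
3. The referee tosses a fair coin and runs either the decoder $A$ or the decoder $\mathsf{pop}$.

The round is *lost* unless the decoder outputs the announced bit. After a divergence, later rounds are not counted. Let $R_j$ be the number of lost rounds of level $j$, divided by $n$. Define

$$P_j(\theta)=\liminf_{n\to\infty}\ \sup_{\text{history players}}\Pr[\text{the game against }g_j\text{ terminates and }R_j\le\theta].$$

A history player knows the top entry of $\mathsf{stack}$, so $P_0(\theta)=1$ for every $\theta>0$. Against $\mathsf{coin}$, each round has conditional probability $1/(2K)$ of being a lost round of level $k$. So $P_k(\theta)=0$ for $\theta<1/(2K)$. It therefore suffices to prove

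$$P_j(9\theta)\ge P_{j-1}(\theta)-\varepsilon_j.\tag{2}$$

Iterating (2) from a small $\theta$ gives $\sum_j\varepsilon_j\ge1$.

We use the following averaging fact twice. Let $J_1,\dots,J_n$ be uniformly bounded and adapted, with $\mathbb E[J_i\mid\text{past}]\le\xi_i$, where $\xi_i\ge0$ and $\mathbb E\xi_i\le2/n$. Then $\frac1n\sum_iJ_i\le o(1)$, where $o(1)$ denotes a term tending to $0$ in probability. This follows from Chebyshev's inequality for the martingale part and Markov's inequality for $\frac1n\sum_i\xi_i$.

**From any tape player to the finite guesses.** Apply Lemma 7.5 with payoff $[R_{j-1}\le\theta]$. We obtain tape players against $g_j$ whose success probabilities have lower limit at least $P_{j-1}(\theta)-\varepsilon_j$.

Compare such a player with $b_j^*$ in the same run, conditioning on the entire completed past. If their guesses differ, the player fails against $\mathsf{pop}$ with probability at least $1/2$, and so loses the round with probability at least $1/4$. Hence $b_j^*$ loses with at most four times the player's conditional probability.

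Let $R'$ be the value of $R_{j-1}$ obtained by guessing $b_j$. Replacing $b_j^*$ by $b_j$ affects an expected fraction of at most $1/n$ of the rounds. The averaging fact gives

$$R'\le4R_{j-1}+o(1).\tag{3}$$

**From the finite guesses to a history player.** Consider a challenge $(E_j(u),A)$, with $w_0$, $w_s$ and $Z$ as above. From the completed position after $w_s$, consider two continuations that share the existing streams and are otherwise independent. The first plays $\mathsf{pop}$ and receives $a_0$. The second plays $\mathsf{xor}\cdot\mathsf{pop}$ and receives $a_1,a_2$.

Our history player privately draws the outcome of this experiment, using fresh values for all unread entries. It announces the resulting $a_0\oplus a_1$, taking $0$ if this is undefined. Call its guess $\tilde b$.

Let $\mathcal G$ record, at the start of the round, the game so far with this player, the history, and the existing entries in $Z_j(z)$. It determines the outcomes of all earlier rounds, both for this player and for the guesses $b_j$. Let $\mathrm{err}(w,A)$ be the probability, given $\mathcal G$, that running $w$ and then $A$ fails to output $b_j(w)$. The three equations

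$$a_0=b_j(w_s),\qquad a_1\oplus a_2=b_j(w_s),\qquad a_2=b_j(w_0)$$

fail with probabilities $\mathrm{err}(w_s,\mathsf{pop})$, $\mathrm{err}(w_s,\mathsf{xor}\cdot\mathsf{pop})$ and $\mathrm{err}(w_0,A^\oplus)$. Together they imply $a_0\oplus a_1=b_j(w_0)$.

Now resample the unread entries of $Z$ before running the two continuations. This changes $a_0\oplus a_1$ only if one of the two first calls reads from $Z$. The conditional probability $\xi$ of that event satisfies $\mathbb E\xi\le2/n$, by the choice of $s$.

Condition on $\mathcal G$, on the history up to $w_s$, and on the original entries of $Z\supseteq Z_j(z)$. Then $b_j(w_0)$ is fixed, and every unread entry in the resampled experiment is fresh. So the resampled bit has exactly the conditional law of $\tilde b$. Consequently, given $\mathcal G$, the decoder $A$ fails to output $\tilde b$ with probability at most

$$\mathrm{err}(w_0,A^+)+\mathrm{err}(w_0,A^\oplus)+\mathrm{err}(w_s,\mathsf{pop})+\mathrm{err}(w_s,\mathsf{xor}\cdot\mathsf{pop})+\xi .$$

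The same bound holds for the decoder $\mathsf{pop}$, with $\mathsf{pop}^+$ in place of $A^+$.

At a child $(w,A')$, the guess $b_j$ loses with probability $\frac12(\mathrm{err}(w,A')+\mathrm{err}(w,\mathsf{pop}))$. So the history player's loss probability at a node is at most $\xi$ plus twice the sum of the loss probabilities of $b_j$ at its children. Nodes are chosen uniformly, and each has at most one parent. The averaging fact therefore gives, for this player,

$$R_j\le2R'+o(1).\tag{4}$$

Guesses do not affect the calls, so (3) and (4) concern the same run of $g_j$. They yield $R_j\le8R_{j-1}+o(1)$, where $R_{j-1}$ is the tape player's score. This proves (2), and with it the theorem. ∎

## 8 Related Work

**Complete Relational Logics.** Avanzini et al. [5] prove completeness results for eRHL on almost surely terminating first-order programs. Barthe et al. [6] extend them to all bounded postconditions. Sun, Kulicki and Jiang [7] give a new calculus that is complete for exact couplings of while-programs without termination assumptions. Theorem 4.1 covers approximate couplings, higher-order state and divergence in an existing logic. We know of no earlier completeness theorem for Approxis, nor of earlier lower bounds on the length of its chains.

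**Separation Logic and Probability.** Tapes and lazy samples come from Clutch [2], and expectation-preserving credit rules come from Eris [3]. Hostert et al. [4] prove completeness of several Iris-based logics, including Eris. Lemma 4.3 uses the idea of that work: own the state and follow the operational semantics. The name *urn*, and a resource describing a uniform hidden value, come from Elton [8]. That logic is unary and extends the semantics with delayed sampling, whereas we implement urns with tapes. Lohse et al. [9] treat couplings by splitting a specification distribution among branches, in a framework without tapes or step-indexing.

**Random Systems and Distances.** Maurer, Pietrzak and Renner [11] express optimal distinguishing advantage through failure events. Lanzenberger and Maurer [10] realize it by coupling deterministic systems, and Lemma 5.2 is a variant of their theorem. Theorem 5.1 adds that the necessary changes of representation are derivable in Approxis, with a constant number of hops. Our network is inspired by shuffles in which a card can be followed by reading only the coins that it meets [13]. Contextual distances for probabilistic higher-order programs were studied by Crubillé and Dal Lago [12].

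## 9 Conclusion

The adequacy theorem of Approxis becomes an equivalence once derivations may be composed. Exactly two hops are needed for closed programs, and exactly five for query-bounded oracles. The analogous statement for unbounded oracles is false, even for chains of arbitrary finite length. There, the limit over query bounds in Theorem 5.1 recovers the true distance.

Two natural next steps are to mechanize the urn library, and to find an extension of the model in which that limit can be taken inside a single logical refinement.
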